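\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\L{{\mathcal L}}
\def\sE{{\mathcal E}}
\def\wh{\widehat}
\def\eps{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Strong solutions of space-time fractional diffusion]
{\bf Strong solutions of space-time fractional diffusion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A killed stable process, run on an inverse stable clock, solves the space-time fractional diffusion equation on a bounded domain. Chen, Meerschaert and Nane proved that this solution is a strong one when the initial value lies in the domain of a high enough power of the generator. We give a short proof that needs no estimates for eigenvalues or eigenfunctions. It also lowers the required power to its optimal threshold, and it extends to unbounded domains.
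\end{abstract}

\keywords{Caputo derivative; fractional Laplacian; killed stable process; strong solution; Hunt's formula}

\maketitle

\section{Introduction}

Particles that make long jumps, and rest for long periods between them, spread according to the equation $\partial_t^\beta u=\Delta^{\alpha/2}u$, where $0<\alpha<2$ and $0<\beta<1$. If they are removed on leaving an open set $D\subset\R^d$, the natural solution is $u(t,x)=\E_x[f(X^D_{E_t})]$, with $X^D$ a killed stable process and $E_t$ an inverse stable subordinator. Let $\L_D$ be the $L^2$-generator of $X^D$. Chen, Meerschaert and Nane \cite[Theorem 5.1]{CMN} proved that $u$ is of class $C^{1,2}$ and satisfies the equation at every point, provided that $D$ is bounded and regular and $f\in\Dom(\L_D^k)$ with $k>-1+(3d+4)/(2\alpha)$. Their proof sums an eigenfunction series term by term. It uses the Weyl bounds for the eigenvalues, derivative estimates for the killed heat kernel, the resulting bounds on each eigenfunction and its derivatives, and a weak solution supplied by \cite{BM}. Toniazzi \cite{Ton} extended this method to equations with a source. The semigroup methods of \cite{BLM,Chen} apply to much more general processes, but they take $f$ in the domain of the generator or give mild solutions, and they do not show that $u$ is $C^2$ in space. Pointwise solutions for killed processes are also discussed in the notes \cite{BT}.

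Theorem \ref{T:main} below reaches the same conclusion for every $k>-1+(d+4)/(2\alpha)$. All of the eigenvalue and eigenfunction estimates are replaced by one observation: inside $D$, the functions $(1-\L_D)^{-m}g$ and $(1-\Delta^{\alpha/2})^{-m}g$ differ by a mixture of Gaussian densities centered outside $D$. Such a mixture is smooth in $D$, and the whole-space term is handled by the Fourier transform. The equation then follows from Fubini's theorem, with no need for weak solutions.

The tools are classical. Interior smoothness of a killed heat kernel is obtained from Hunt's formula \cite{Hunt} in \cite{CMN} and in \cite[Lemma A.1]{ABR}. Here we apply that formula to a power of the resolvent. Treating the Mittag-Leffler function as a multiplier between domains of fractional powers is standard for elliptic differential operators, see Sakamoto and Yamamoto \cite{SY}. Local Sobolev regularity for the Dirichlet fractional Laplacian was proved with cut-off functions in \cite{BWZ}. None of these regularity results is used below.

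\section{Stable processes and time changes}

Fix $0<\alpha<2$ and $0<\beta<1$. The letter $c$ stands for a finite positive constant, not always the same one. Let $X$ be the rotationally symmetric $\alpha$-stable process on $\R^d$. Its transition density is $p_s(x-y)$, where $\wh p_s(\xi)=e^{-s|\xi|^\alpha}$. Fourier inversion gives $p_s\leq cs^{-d/\alpha}$. Comparing Fourier transforms also gives Bochner's formula
\[
p_s(z)=\E[\gamma_{S_s}(z)],\qquad \gamma_r(z)=(4\pi r)^{-d/2}e^{-|z|^2/(4r)},
\]
where $S$ is the subordinator with $\E[e^{-\eta S_s}]=e^{-s\eta^{\alpha/2}}$. It follows that for every multi-index $j$, uniformly in $s>0$ and $z\neq0$,
\begin{equation}\label{e:off}
|\partial^jp_s(z)|\leq c_j|z|^{-|j|}\,p_s(z/2)\leq c_j'|z|^{-d-|j|}.
\end{equation}
Indeed, both inequalities hold for $\gamma_1$, because $\partial^j\gamma_1$ is a polynomial times $\gamma_1$. By scaling they hold for every $\gamma_r$ with the same constants. Now put $r=S_s$ and take expectations. The last bound justifies differentiating under the expectation.

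Let $Z$ be a subordinator independent of $X$ with $\E[e^{-\eta Z_s}]=e^{-s\eta^\beta}$, and let $E_t=\inf\{s>0:Z_s>t\}$. The process $X_{E_t}$ is the scaling limit of random walks with heavy-tailed jumps and waiting times \cite{MS}. By self-similarity, $E_t$ has the law of $t^\beta E_1$. Its Laplace transform is the Mittag-Leffler function \cite{Bingham}: for $t,\lambda\geq0$,
\begin{equation}\label{e:h}
h(t,\lambda):=\E[e^{-\lambda E_t}]=\E[e^{-\lambda t^\beta E_1}]
=\sum_{n=0}^\infty\frac{(-\lambda t^\beta)^n}{\Gamma(1+\beta n)}.
\end{equation}

\section{Fractional derivatives}

For $a\in C([0,\infty))\cap C^1((0,\infty))$, the Caputo derivative is
\[
\partial_t^\beta a(t)=\frac1{\Gamma(1-\beta)}\int_0^t\frac{a'(r)}{(t-r)^\beta}\,dr,
\]
whenever the integral converges absolutely. We need the following well-known properties of $h$.

\begin{lemma}\label{L:time}
For each $\lambda\geq0$, the function $h(\cdot,\lambda)$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, with $0\leq h\leq1$ and $-1/t\leq\partial_th\leq0$. Moreover, for $t>0$,
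\begin{equation}\label{e:ML}
\frac1{\Gamma(1-\beta)}\int_0^t\frac{|\partial_rh(r,\lambda)|}{(t-r)^\beta}\,dr
=-\partial_t^\beta h(t,\lambda)=\lambda h(t,\lambda)\leq ct^{-\beta},
\end{equation}
where $c$ depends only on $\beta$.
\end{lemma}

\begin{proof}
With $Y=\lambda t^\beta E_1$ we have $h=\E[e^{-Y}]$ and $-t\,\partial_th=\beta\,\E[Ye^{-Y}]\in[0,1]$. This gives the first sentence and the first equality. For $n\geq1$, the beta integral shows that $\partial_t^\beta$ sends $t^{\beta n}/\Gamma(1+\beta n)$ to $t^{\beta(n-1)}/\Gamma(1+\beta(n-1))$. Applying this to each term of \eqref{e:h} gives the second equality, since the resulting series converges absolutely. Finally, split the integral at $t/2$. Use $\int_0^{t/2}|\partial_rh|\,dr\leq1$ on the first half and $|\partial_rh|\leq2/t$ on the second. The two halves are then at most $(t/2)^{-\beta}$ and $(t/2)^{-\beta}/(1-\beta)$.
\end{proof}

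Let $\nu(y)=c_{d,\alpha}|y|^{-d-\alpha}$ be the L\'evy density of $X$. The pointwise fractional Laplacian and its energy form are
\begin{align}
\Delta^{\alpha/2}v(x)&=\int_{\R^d}\big(v(x+y)-v(x)-\nabla v(x)\cdot y\,{\bf 1}_{\{|y|\leq1\}}\big)\nu(y)\,dy,\label{e:lap}\\
\sE(v,\phi)&=\frac12\iint(v(y)-v(x))(\phi(y)-\phi(x))\,\nu(y-x)\,dx\,dy.\label{e:form}
\end{align}
Suppose that $v$ is bounded and continuous on $\R^d$, is $C^2$ in an open set $D$, and has $\sE(v,v)<\infty$. Then \eqref{e:lap} converges absolutely in $D$, the function $\Delta^{\alpha/2}v$ is continuous there, and
\begin{equation}\label{e:parts}
\int_D\phi\,\Delta^{\alpha/2}v\,dx=-\sE(v,\phi)\qquad\hbox{for }\phi\in C_c^\infty(D).
\end{equation}
We recall the usual argument, which also appears in \cite[Lemma 4.1]{CMN}. By Taylor's formula, the region $|y|\leq\eps$ contributes $O(\eps^{2-\alpha})$ to the integral of the absolute value in \eqref{e:lap}, locally uniformly in $D$. Over $|y|>\eps$ the gradient term integrates to zero, and what remains is continuous in $x$. Integrating this remaining part against $\phi$ and symmetrizing gives minus the integral \eqref{e:form} restricted to $|y-x|>\eps$. Let $\eps\to0$.

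\section{Interior regularity for bounded domains}

Let $D\subset\R^d$ be open and let $\tau=\inf\{s>0:X_s\notin D\}$. We assume that $D$ is {\it regular}, meaning that $\P_x(\tau=0)=1$ for all $x\in\partial D$. The killed process $X^D$ agrees with $X$ before time $\tau$, and from then on stays at a cemetery point where all functions vanish. Thus
\[
P^D_sg(x):=\E_x[g(X^D_s)]=\E_x[g(X_s);\,s<\tau].
\]
Functions on $D$ are extended by zero to $\R^d$. We write $C_\infty(D)$ for the bounded continuous functions on $\R^d$ that are zero on $D^c$, normed by $\|\cdot\|_\infty$. We use three standard facts about $X^D$.

\begin{itemize}
\item[(K1)] (Hunt's formula and symmetry \cite[Section 2]{CS}.) For $s>0$, the operator $P_s^D$ has a kernel $p_D(s,x,y)=p_D(s,y,x)\geq0$, and for $x,y\in D$,
\[
p_D(s,x,y)=p_s(x-y)-\E_y[p_{s-\tau}(x-X_\tau);\,\tau<s].
\]
\item[(K2)] (The generator \cite[Section 4.4]{FOT}.) On $L^2(D)$ we have $P^D_s=e^{-sA}$, where $A=-\L_D$ is self-adjoint and nonnegative. If $v\in\Dom(A)$, then $\sE(v,v)<\infty$ and $\langle Av,\phi\rangle=\sE(v,\phi)$ for $\phi\in C_c^\infty(D)$.
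\item[(K3)] (The Feller property \cite{Chung}, \cite[Theorem 2.3]{CS}.) Since $D$ is regular, $P^D_s$ maps $C_c(D)$ into $C_\infty(D)$.
\end{itemize}

For real $m>0$, let $H_m=\Dom(A^m)$, with norm $\|v\|_{H_m}=\|(1+A)^mv\|_2$. This is the space denoted by $\Dom(\L_D^m)$ in \cite{CMN}. We give $C^2(D)$ the topology of locally uniform convergence of all derivatives of order at most two. The next lemma is the main step.

\begin{lemma}\label{L:embed}
{\rm (i)} If $\alpha m>d/2$, then $H_m$ embeds continuously in $C_\infty(D)$.

{\rm (ii)} If $\alpha m>d/2+2$, then $H_m$ also embeds continuously in $C^2(D)$, and $\Delta^{\alpha/2}v(x)=-Av(x)$ for all $v\in H_m$ and $x\in D$.
\end{lemma}

\begin{proof}
Let $v\in H_m$ and $g=(1+A)^mv$. The gamma density $w(s)=s^{m-1}e^{-s}/\Gamma(m)$ has Laplace transform $(1+\lambda)^{-m}$, so
\begin{equation}\label{e:gamma}
v=\int_0^\infty w(s)\,P^D_sg\,ds.
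\end{equation}

(i) Since $\|p_s\|_2^2\leq\|p_s\|_\infty\leq cs^{-d/\alpha}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:ultra}
|P^D_sg|\leq p_s*|g|\leq cs^{-d/(2\alpha)}\|g\|_2 .
\end{equation}
As $C_c(D)$ is dense in $L^2(D)$, (K3) and \eqref{e:ultra} show that $P_s^D$ maps $L^2(D)$ into $C_\infty(D)$. The function $w(s)s^{-d/(2\alpha)}$ is integrable. By dominated convergence, \eqref{e:gamma} therefore defines a version of $v$ in $C_\infty(D)$, with $\|v\|_\infty\leq c\|g\|_2$. We always use this version.

(ii) Inserting (K1) into \eqref{e:gamma} gives $v=v_0-v_1$ on $D$, where
\begin{align*}
v_0(x)&=\int_0^\infty w(s)\,(p_s*g)(x)\,ds,\\
v_1(x)&=\int_0^\infty w(s)\int_Dg(y)\,\E_y[p_{s-\tau}(x-X_\tau);\,\tau<s]\,dy\,ds.
\end{align*}
By \eqref{e:ultra}, both integrals converge absolutely and $v_0$ is continuous on $\R^d$. The Fourier transform of $v_0$ is $(1+|\xi|^\alpha)^{-m}\,\wh g(\xi)$, so
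\[
\int_{\R^d}(1+|\xi|)^2\,|\wh v_0(\xi)|\,d\xi
\leq c\|g\|_2\Big(\int_{\R^d}(1+|\xi|)^{4-2\alpha m}\,d\xi\Big)^{1/2}\leq c\|g\|_2 .
\]
Hence $v_0\in C^2(\R^d)$, and $\|\partial^jv_0\|_\infty\leq c\|g\|_2$ for $|j|\leq2$.

Next, $X_\tau\notin D$ by right continuity, so $|x-X_\tau|\geq\delta(x):=\operatorname{dist}(x,D^c)$. If $g\in L^1(D)$, then \eqref{e:off} lets us differentiate $v_1$ under the integrals any number of times. Thus $v_1\in C^\infty(D)$ and
\begin{equation}\label{e:v1}
|\partial^jv_1(x)|\leq c_j'\,\delta(x)^{-d-|j|}\,\|g\|_1 .
\end{equation}
For bounded $D$ we have $\|g\|_1\leq|D|^{1/2}\|g\|_2$, and the embedding in $C^2(D)$ follows. Remark \ref{R:unbounded} supplies this last step for unbounded $D$.

Finally, $\alpha(m-1)>d/2$, so $Av\in H_{m-1}$ is continuous by (i). By \eqref{e:parts} and (K2), the continuous functions $\Delta^{\alpha/2}v$ and $-Av$ have the same integral against every $\phi\in C_c^\infty(D)$. Hence they agree on $D$.
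\end{proof}

\begin{remark}\label{R:unbounded}
This remark is needed only when $D$ is unbounded. We may assume $D\neq\R^d$, since otherwise $v_1=0$. The density $p_s(z)$ is comparable to $s^{-d/\alpha}\wedge s|z|^{-d-\alpha}$ by \cite{BG}, so $p_s(z/2)\leq cp_s(z)$. The first inequality in \eqref{e:off} then gives $|\partial^jp_s(z)|\leq c|z|^{-|j|}p_s(z)$. The expectation in (K1) is at most $p_s(x-y)$. So for $g\in L^1(D)\cap L^2(D)$ we may replace \eqref{e:v1} by
\[
|\partial^jv_1(x)|\leq c\,\delta(x)^{-|j|}\int_0^\infty w(s)\,(p_s*|g|)(x)\,ds\leq c\,\delta(x)^{-|j|}\|g\|_2 .
\]
Such $g$ are dense in $L^2(D)$ and $C^2(D)$ is complete, so the embedding extends to all of $H_m$. \qed
\end{remark}

The problem to be solved is
\begin{equation}\label{e:problem}
\begin{aligned}
\partial_t^\beta u(t,x)&=\Delta^{\alpha/2}u(t,x), &&x\in D,\ t>0,\\
u(t,x)&=0, &&x\in D^c,\ t>0,\\
u(0,x)&=f(x), &&x\in D.
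\end{aligned}
\end{equation}
We use the same notion of solution as \cite{CMN}.

\begin{defi}
Given $f\in C(D)$, we call $u$ a {\it strong solution} of \eqref{e:problem} if three conditions hold. First, $u(t,\cdot)\in C_\infty(D)$ for each $t>0$. Second, $\partial_t^\beta u$ and $\Delta^{\alpha/2}u$, the latter given by \eqref{e:lap}, exist and are equal at each point of $(0,\infty)\times D$. Third, $u(t,x)\to f(x)$ as $t\downarrow0$ for each $x\in D$.
\end{defi}

\section{Strong solutions of space-time fractional diffusion}

We now combine the two lemmas. The time change gains one power of $A$, by \eqref{e:ML}, and Lemma \ref{L:embed} converts powers of $A$ into derivatives. Since $d+4<3d+4$, the result contains \cite[Theorem 5.1]{CMN}.

\begin{theorem}\label{T:main}
Assume that $D\subset\R^d$ is open and regular, and that $f\in\Dom(\L_D^k)$ with $k>-1+(d+4)/(2\alpha)$. Then $f\in C_\infty(D)$, the function
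\[
u(t,x)=\E_x[f(X^D_{E_t})]
\]
belongs to $C_b([0,\infty)\times\R^d)\cap C^{1,2}((0,\infty)\times D)$, and it is a strong solution of \eqref{e:problem}.
\end{theorem}

\begin{proof}
The hypothesis says that $\alpha(k+1)>d/2+2$. As $\alpha<2$, it also gives $\alpha k>d/2$. So Lemma \ref{L:embed}(i) applies to $H_k$ and Lemma \ref{L:embed}(ii) applies to $H_{k+1}$. In particular $f\in C_\infty(D)$.

We begin by expressing $u$ through the spectral measure $\Pi$ of $A$. Put $g=(1+A)^kf$. Evaluation at $x\in\R^d$ is continuous on $H_k$, so there is $q_x\in L^2(D)$ with $v(x)=\langle(1+A)^kv,q_x\rangle$ for all $v\in H_k$. Hence, for every bounded Borel function $F$ on $[0,\infty)$,
\begin{equation}\label{e:spec}
(F(A)f)(x)=\int F\,d\mu_x\qquad\hbox{and}\qquad\|F(A)f\|_{H_k}^2=\int F^2\,d\rho,
\end{equation}
where $\mu_x=\langle\Pi(\cdot)g,q_x\rangle$ is a finite signed measure and $\rho=\langle\Pi(\cdot)g,g\rangle$ is a finite measure. Since $P_s^Df$ is the continuous version of $e^{-sA}f$, we get $P^D_sf(x)=\int e^{-s\lambda}\mu_x(d\lambda)$. Conditioning on $E_t$ now gives
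\[
u(t,x)=\int h(t,\lambda)\,\mu_x(d\lambda)=(h(t,A)f)(x),\qquad t\geq0,\ x\in\R^d.
\]

Next we check regularity. By \eqref{e:spec}, if $F_n\to F$ boundedly and pointwise, then $F_n(A)f\to F(A)f$ in $H_k$. We apply this to $h$, which is bounded by $1$. We also apply it to $\partial_th$, to the difference quotients of $h$ in $t$, and to $(1+\lambda)h$. By Lemma \ref{L:time}, these three are bounded uniformly in $\lambda$ when $t$ stays away from $0$. It follows that $t\mapsto u(t,\cdot)$ is
\begin{itemize}
\item bounded and continuous from $[0,\infty)$ to $H_k$, with $u(0,\cdot)=f$;
\item continuously differentiable from $(0,\infty)$ to $H_k$, with derivative $(\partial_th)(t,A)f$;
\item continuous from $(0,\infty)$ to $H_{k+1}$.
\end{itemize}
The embeddings $H_k\subset C_\infty(D)$ and $H_{k+1}\subset C^2(D)$ are continuous. Therefore $u\in C_b([0,\infty)\times\R^d)\cap C^{1,2}((0,\infty)\times D)$, and $u$ satisfies the exterior and initial conditions.

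It remains to verify the equation at a given $t>0$ and $x\in D$. By \eqref{e:spec} we have $\partial_ru(r,x)=\int\partial_rh(r,\lambda)\,\mu_x(d\lambda)$, and by \eqref{e:ML},
\[
\int\!\!\int_0^t\frac{|\partial_rh(r,\lambda)|}{(t-r)^\beta}\,dr\,|\mu_x|(d\lambda)\leq ct^{-\beta}\,|\mu_x|([0,\infty))<\infty.
\]
So the Caputo integral of $u(\cdot,x)$ converges absolutely, and Fubini's theorem gives
\[
\partial_t^\beta u(t,x)=-\int\lambda h(t,\lambda)\,\mu_x(d\lambda)=-(Au(t,\cdot))(x)=\Delta^{\alpha/2}u(t,x).
\]
The second equality is \eqref{e:spec} for the bounded function $F(\lambda)=\lambda h(t,\lambda)$, and the third is Lemma \ref{L:embed}(ii).
\end{proof}

\begin{remark}
The range of $k$ in Theorem \ref{T:main} cannot be enlarged. Let $D$ be nonempty, bounded and regular, let $k=-1+(d+4)/(2\alpha)$, and fix $t>0$. We show that $u(t,\cdot)\notin C^2(D)$ for some $f\in H_k$.

We still have $\alpha k>d/2$, so $u(t,\cdot)=h(t,A)f$. Using $(t-r)^{-\beta}\geq t^{-\beta}$ in \eqref{e:ML} gives the known bound $h(t,\lambda)\geq(1+\Gamma(1-\beta)\lambda t^\beta)^{-1}$ (cf.\ \cite{Simon}). Hence $h(t,A)$ maps $H_k$ onto $H_m$, where $m=k+1$, and it is enough to find $v\in H_m$ that is not in $C^2(D)$.

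We may assume $0\in D$. Define $V$ by $\wh V(\xi)=(2+|\xi|)^{-d-2}/\log(2+|\xi|)$. Since $\wh V\geq0$ and $\int|\xi|^2\,\wh V\,d\xi=\infty$, the function $V$ is not $C^2$ near $0$. Since $\alpha m=d/2+2$, there is $G\in L^2(\R^d)$ with $\wh G=(1+|\xi|^\alpha)^m\wh V$. Take $g=G{\bf 1}_D$ and $v=(1+A)^{-m}g$. In the notation of the proof of Lemma \ref{L:embed},
\[
V-v=v_1+\int_0^\infty w(s)\,p_s*(G{\bf 1}_{D^c})\,ds\qquad\hbox{on }D.
\]
Both terms on the right are smooth in $D$ by \eqref{e:off}, because $g$ and $(1+|y|)^{-d}G(y)$ are integrable. Thus $v\notin C^2(D)$. \qed
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABR} Armstrong, G., Bogdan, K. and Rutkowski, A. (2024). Caloric functions and boundary regularity for the fractional Laplacian in Lipschitz open sets. arXiv:2403.03840.

\bibitem{BLM} Baeumer, B., Luks, T. and Meerschaert, M.M. (2018). Space-time fractional Dirichlet problems. {\it Math. Nachr.} {\bf 291}, 2516--2535.

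\bibitem{BM} Baeumer, B. and Meerschaert, M.M. (2001). Stochastic solutions for fractional Cauchy problems. {\it Fract. Calc. Appl. Anal.} {\bf 4}, 481--500.

\bibitem{BWZ} Biccari, U., Warma, M. and Zuazua, E. (2017). Local elliptic regularity for the Dirichlet fractional Laplacian. {\it Adv. Nonlinear Stud.} {\bf 17}, 387--409.

\bibitem{Bingham} Bingham, N.H. (1971). Limit theorems for occupation times of Markov processes. {\it Z. Wahrsch. verw. Geb.} {\bf 17}, 1--22.

\bibitem{BT} Bio\v{c}i\'c, I. and Toaldo, B. (2026). Modelling anomalous diffusion: the role of CTRWs and non-local dynamics. arXiv:2607.27150.

\bibitem{BG} Blumenthal, R.M. and Getoor, R.K. (1960). Some theorems on stable processes. {\it Trans. Amer. Math. Soc.} {\bf 95}, 263--273.

\bibitem{Chen} Chen, Z.-Q. (2017). Time fractional equations and probabilistic representation. {\it Chaos Solitons Fractals} {\bf 102}, 168--174.

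\bibitem{CMN} Chen, Z.-Q., Meerschaert, M.M. and Nane, E. (2012). Space-time fractional diffusion on bounded domains. {\it J. Math. Anal. Appl.} {\bf 393}, 479--488. arXiv:1109.2881.

\bibitem{CS} Chen, Z.-Q. and Song, R. (1997). Intrinsic ultracontractivity and conditional gauge for symmetric stable processes. {\it J. Funct. Anal.} {\bf 150}, 204--239.

\bibitem{Chung} Chung, K.L. (1986). Doubly-Feller process with multiplicative functional. In {\it Seminar on Stochastic Processes, 1985}, 63--78. Birkh\"auser, Boston.

\bibitem{FOT} Fukushima, M., Oshima, Y. and Takeda, M. (1994). {\it Dirichlet Forms and Symmetric Markov Processes.} de Gruyter, Berlin.

\bibitem{Hunt} Hunt, G.A. (1956). Some theorems concerning Brownian motion. {\it Trans. Amer. Math. Soc.} {\bf 81}, 294--319.

\bibitem{MS} Meerschaert, M.M. and Scheffler, H.-P. (2004). Limit theorems for continuous time random walks with infinite mean waiting times. {\it J. Appl. Probab.} {\bf 41}, 623--638.

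\bibitem{SY} Sakamoto, K. and Yamamoto, M. (2011). Initial value/boundary value problems for fractional diffusion-wave equations and applications to some inverse problems. {\it J. Math. Anal. Appl.} {\bf 382}, 426--447.

\bibitem{Simon} Simon, T. (2014). Comparing Fr\'echet and positive stable laws. {\it Electron. J. Probab.} {\bf 19}, no. 16.

\bibitem{Ton} Toniazzi, L. (2019). Stochastic classical solutions for space-time fractional evolution equations on a bounded domain. {\it J. Math. Anal. Appl.} {\bf 469}, 594--622. arXiv:1805.02464.

\end{thebibliography}
\end{document}
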